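\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ad{\operatorname{ad}}
\def\PGL{\operatorname{PGL}}
\def\PSL{\operatorname{PSL}}
\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\Cl{\operatorname{Cl}}
\def\Nm{\mathrm{N}}
\renewcommand{\Re}{\operatorname{Re}}
\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fz{\mathfrak{z}}
\def\cR{\mathcal{R}}

\begin{document}

\title[A short proof of mass equidistribution]{A short proof of mass
equidistribution for Hilbert modular eigenforms}
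\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson, extending work of Holowinsky and Soundararajan, showed that the
mass of a nondihedral holomorphic Hilbert eigencuspform of full level
equidistributes when the largest component of its weight tends to
infinity. We give a short proof, valid for every totally real field and
with no condition on the relative sizes of the weights.

The main point is that a limit measure whose nonzero Fourier modes vanish
is invariant under two opposite unipotent groups. This removes the
auxiliary Eisenstein series from Holowinsky's half of the argument. What
remains is a shifted sum with a fixed shift, which we bound by counting
lattice points, without a sieve. Following Iwaniec, we also do without
weak subconvexity.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of main result}
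Let $\F$ be a totally real number field of degree $d$ with adele ring
$\A$. Let $Y=\PGL_2(\F)\backslash\PGL_2(\A)/K$ be the Hilbert modular
variety of full level, and $\mu$ the measure on $Y$ coming from a Haar
measure. The space $Y$ has finite volume, is not compact, and need not be
connected. Our purpose is to give a simpler proof of the main theorem of
Nelson's paper \cite{Ne}.

\begin{theorem}\label{thm:main}
Let $f$ run through a sequence of nondihedral holomorphic eigencuspforms
on $\PGL_2/\F$ of full level, whose weights $(k_1,\dotsc,k_d)$ satisfy
$\max_j k_j\to\infty$. Then for every $\phi\in C_c(Y)$,
\[
\frac{\int\phi|f|^2\,d\mu}{\int|f|^2\,d\mu}\longrightarrow
\frac{\int\phi\,d\mu}{\int d\mu}.
\]
\end{theorem}

For $\F=\mathbb{Q}$ this is due to Holowinsky and Soundararajan \cite{HS},
who combined a sieve bound for shifted sums \cite{Ho} with weak
subconvexity \cite{So}. Marshall \cite{Ma} treated fields of narrow class
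number one, assuming that each $k_j$ exceeds a fixed power of the largest.
Nelson's is the only proof we know of the full statement. Over
$\mathbb{Q}$ the most economical argument we know is that of Iwaniec
\cite{Iw}, as presented by Lester, Matom\"aki and Radziwi{\l}{\l}
\cite[\S4]{LMR}. It avoids weak subconvexity, and it is our starting
point. The simplifications described in \S\ref{sec:overview} shorten that
argument even when $\F=\mathbb{Q}$.

\subsection{Motivation}
Theorem \ref{thm:main} is a holomorphic counterpart of the quantum unique
ergodicity conjecture of Rudnick and Sarnak \cite{RS}. Its known proofs
rest on three deep facts: the Ramanujan bound, the triple product formula,
and the analytic theory of the adjoint lift, including the absence of an
exceptional zero. We quote these too. The rest of the work is analytic,
and over a number field it has been long. In \cite{Ne} it comprises weak
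subconvexity, a large sieve inequality for fractional ideals, the
distribution of ideals without large prime factors, Fourier expansions of
Eisenstein series, and inequalities for Bessel and hypergeometric
functions. We show that none of these is needed for Theorem
\ref{thm:main}.

The earlier arguments do give more than the theorem states, namely a
logarithmic rate for suitable test functions and bounds for shifted sums
that are uniform in the shift. We argue by compactness and do not recover
these refinements.

\subsection{Overview of proof}\label{sec:overview}
Let $\lambda(\fa)$ be the normalized Hecke eigenvalues of $f$, and put
\begin{equation}\label{eq:D}
X=k_1\dotsm k_d,\qquad
D=\sum_{\Nm\fp\le X}\frac{(|\lambda(\fp)|-1)^2}{\Nm\fp}.
\end{equation}
We keep the basic idea of \cite{HS}: shifted sums are useful when $D$ is
large, and central $L$-values are useful when $D$ is small.

When $D$ is large, shifted sums control the nonzero Fourier modes of
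$|f|^2$. The difficulty lies in the zero mode. In \cite{Ho,Ma,Ne,LMR} it
is reached by inserting an auxiliary incomplete Eisenstein series and
unfolding to horocycles of height tending to zero. One must then estimate
the Fourier coefficients of the test function at those heights, bound a
growing number of shifted sums uniformly, and bound the adjoint
$L$-function on the critical line. In recent work on Maass forms, Zenz
\cite[\S4.2]{Ze} uses non-escape of mass in place of the last step, while
keeping the auxiliary series. We make three changes.

\begin{enumerate}
\item \emph{For large $D$ we do not evaluate the zero mode.} If the
nonzero modes of a limit measure vanish, then its lift to $\PGL_2(\A)/K$
is invariant under upper triangular unipotent matrices. It is also
invariant under the Weyl element, hence under $\PSL_2(\R)^d$. So it is
uniform on each component of $Y$, and we need only check that no mass
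escapes. That follows from a standard upper bound for
$\sum\lambda(\fa)^2$.

\item \emph{We use no sieve.} The shift and the test function are now
fixed. Cauchy--Schwarz and the Gamma integral reduce matters to a sum over
a box, whether or not some $k_j$ stay bounded. We bound this sum by
expanding into divisors and counting lattice points.

\item \emph{We use no unitary Eisenstein series.} For small $D$ the Hecke
relation $\lambda(\fa)^2=\sum_{\fb\mid\fa}\lambda(\fb^2)$ handles
incomplete Eisenstein series of mean zero directly. The adjoint
$L$-function is never estimated on the critical line.
\end{enumerate}

The invariance principle in (1) and the devices in (2) and (3) are
classical in themselves, but we have not seen the proof organized around
them. The other ideas are borrowed. Testing against Poincar\'e series is
due to Luo and Sarnak \cite{LS}, and unfolding over the unipotent group
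alone, so as to obtain boxes, to Marshall \cite{Ma}. Taking absolute
values in the shifted sums and discarding the large primes are
Holowinsky's ideas \cite{Ho}. Balancing a box by a unit appears in
\cite{Ne}. The treatment of cusp forms in \S\ref{sec:cusp} is Iwaniec's
(see \cite[\S4.1]{LMR}), transcribed to $\F$.

\subsection{Plan for the paper}
We fix notation in \S\ref{sec:prelim} and review standard tools in
\S\ref{sec:review}. In \S\ref{sec:key} we deduce Theorem \ref{thm:main}
from two estimates. The first is proved in
\S\S\ref{sec:reduction}--\ref{sec:shifted} and the second in
\S\ref{sec:weyl}. No result of \cite{Ne} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Number fields}
Let $\fo$ be the ring of integers of $\F$, $\Delta$ its discriminant,
$\Cl^+$ its narrow class group, and $e_\F$ the standard character of
$\A/\F$. Sums over ideals run over nonzero integral ideals, $\fp$ denotes
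a prime ideal, $[\fa,\fb]=\fa\cap\fb$, and $\tau$ is the divisor function.
We embed $\F$ in $\F_\infty=\R^d$ and write $t^a=\prod_j t_j^{a_j}$. In
particular $t^{\one}=t_1\dotsm t_d$, where $\one=(1,\dotsc,1)$.

An element of $\A^*/\hat{\fo}^*$ is written $t\times\fa$, with
$t\in\F_\infty^*$ and $\fa$ a fractional ideal. Its adelic absolute value
is $|t^{\one}|/\Nm\fa$. The group $C=\F^*\backslash\A^*/\hat{\fo}^*$ is
the product of $\R_+^*$ and a compact abelian Lie group.

\subsection{Asymptotic notation}
Implied constants may depend on $\F$, on $\eps\in(0,1)$, on fixed
exponents and on the test function under discussion. They never depend on
$f$. We assume throughout that $X\ge16$. We use the estimates of Chebyshev
and Mertens for prime ideals freely.

\subsection{Groups and measures}
Let $G=\PGL_2$, with upper triangular subgroup $B$ and unipotent subgroup
$N\subset B$. Put
$n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$ and
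$a(y)=\left(\begin{smallmatrix}y&\\&1\end{smallmatrix}\right)$. Let
$K=K_\infty K_{\mathrm{fin}}$. Here $K_\infty$ is the image of $\SO(2)^d$
and $K_{\mathrm{fin}}=a(\delta)^{-1}G(\hat{\fo})a(\delta)$, where $\delta$
is a finite idele generating the different. Enlarging $K_\infty$ to the
image of $\mathrm{O}(2)^d$ would only shrink the space of test functions
in Theorem \ref{thm:main}.

Each $g\in G(\A)$ lies in $n(x)a(y)K$ for some $x$ and $y$, and the class
$y(g)$ of $y$ in $\A^*/\hat{\fo}^*$ is well defined. Give $\A/\F$,
$\hat{\fo}^*$ and $K$ volume one, give $\R^*$ the measure $dt/|t|$, and
normalize $\mu$ to be $dx\,d^\times y/|y|$ in these coordinates. By strong
approximation, the components of $Y$ are the fibers of
$\det:Y\to\Cl^+/(\Cl^+)^2$. By reduction theory, the sets
\[
Y_T=\{g\in Y: |y(\gamma g)|\le T\text{ for all }\gamma\in G(\F)\}
\]
are compact.

\subsection{Automorphic forms}

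\subsubsection{Holomorphic eigencuspforms}
A holomorphic eigencuspform $f$ of weight $k=(k_1,\dotsc,k_d)$, with each
$k_j\ge2$ even, is a $K_{\mathrm{fin}}$-invariant vector of weight $k$ in
a cuspidal automorphic representation $\pi$ of $G(\A)$ whose $j$th real
component is the discrete series of lowest weight $k_j$. After scaling,
\begin{equation}\label{eq:fourier}
f(n(x)a(y))=\sum_{n\in\F^*}\kappa(ny)e_\F(nx),\qquad
\kappa(t\times\fa)=W(t)\frac{\lambda(\fa)}{(\Nm\fa)^{1/2}}.
\end{equation}
Here $\lambda$ is real, multiplicative and supported on integral ideals,
while $W$ is supported on $\R_+^d$, where
\[
W(t)^2=\prod_{j=1}^d\frac{(4\pi t_j)^{k_j}e^{-4\pi t_j}}{\Gamma(k_j)}.
\]
For fixed $a\in\R^d$ with all $a_j\ge-1$ we have, uniformly in $k$,
\begin{equation}\label{eq:moments}
\int_{\R_+^d}W(t)^2t^a\,d^\times t
=\prod_j\frac{\Gamma(k_j+a_j)}{(4\pi)^{a_j}\Gamma(k_j)}\ll k^a.
\end{equation}
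The Ramanujan bound \cite{Bl} says that the Satake parameters
$\alpha_\fp^{\pm1}$ of $\pi$ have modulus one. Together with the Hecke
relations, it gives
\begin{equation}\label{eq:hecke}
|\lambda(\fa)|\le\tau(\fa),\qquad
\lambda(\fa)^2=\sum_{\fb\mid\fa}\lambda(\fb^2).
\end{equation}
We always assume that $f$ is \emph{nondihedral}, that is,
$\pi\not\cong\pi\otimes\chi$ for every idele class character $\chi\ne1$.
The adjoint lift $\ad f$ is then cuspidal on $\GL_3$ \cite{GJ}.

\subsubsection{Maass eigencuspforms}
A Maass eigencuspform $\phi$ is a nonzero $K$-invariant vector in a
cuspidal automorphic representation of $G(\A)$. Such forms are bounded,
have mean zero, and span a dense subspace of the cuspidal part of
$L^2(Y)$. The spectral parameters $r_j$ of $\phi$ lie in
$\R\cup i(-\frac12,\frac12)$, and its Hecke eigenvalues satisfy the
Rankin--Selberg bound
\begin{equation}\label{eq:RS}
\sum_{\Nm\fa\le x}|\lambda_\phi(\fa)|^2\ll x.
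\end{equation}

\subsubsection{Incomplete Eisenstein and Poincar\'e series}
For $\Psi\in C_c^\infty(C)$ and $\Phi\in C_c(N(\F)\backslash G(\A)/K)$,
define elements of $C_c(Y)$ by
\[
E_\Psi(g)=\sum_{\gamma\in B(\F)\backslash G(\F)}\Psi(y(\gamma g)),\qquad
P_\Phi(g)=\sum_{\gamma\in N(\F)\backslash G(\F)}\Phi(\gamma g).
\]
Unfolding gives
$\mu(E_\Psi)=\int_{\F^*\backslash\A^*}\Psi(y)|y|^{-1}\,d^\times y$. We say
that $\Phi$ has \emph{frequency} $l\in\F$ if
$\Phi(n(x)g)=e_\F(-lx)\Phi(g)$ for all $x\in\A$ and $g\in G(\A)$.

\subsection{Masses}
Let $\nu_f$ be the probability measure $\|f\|^{-2}|f|^2\,d\mu$ on $Y$.
Unfolding and Parseval's identity give
\begin{equation}\label{eq:unfold}
\|f\|^2\nu_f(E_\Psi)=\int_{\R_+^d}\frac{W(t)^2}{t^{\one}}
\sum_{\fa}\lambda(\fa)^2\Psi(t\times\fa)\,d^\times t.
\end{equation}
This also holds for every measurable $\Psi\ge0$. For $\Psi=|\cdot|^s$ with
$s>1$, the right side is
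\[
\frac{\zeta_\F(s)L(s,\ad f)}{\zeta_\F(2s)}
\int_{\R_+^d} W(t)^2(t^{\one})^{s-1}\,d^\times t.
\]
The residue of $E_{|\cdot|^s}$ at $s=1$ is a positive constant, so we
obtain Rankin's formula
\begin{equation}\label{eq:rankin}
\|f\|^2=c_\F L(1,\ad f),\qquad c_\F>0.
\end{equation}

\section{Brief review of standard tools}\label{sec:review}
Nothing in this section is new. We state the theorems that we quote and
include the short proofs of the consequences that we need.

\subsection{Multiplicative functions}
Let $b$ be a multiplicative function on ideals with $0\le b\le\tau^A$ for
a fixed $A$. For $x\ge1$ put
\[
M_b(x)=\exp\Bigl(\sum_{\Nm\fp\le x}\frac{b(\fp)-1}{\Nm\fp}\Bigr).
\]
For $1\le x\le x'$, Mertens' estimate bounds
$\sum_{x<\Nm\fp\le x'}1/\Nm\fp$ by $\log(1+\log(x'/x))+O(1)$. Hence
\begin{equation}\label{eq:slow}
M_b(x)\ll M_b(x')\Bigl(\frac{x}{x'}+\frac{x'}{x}\Bigr)^{1/4}
\qquad\text{for all }x,x'\ge1.
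\end{equation}
It also gives $M_b(x^2)\asymp M_b(x)$. The next lemma is the usual mean
value bound; compare \cite[Theorem 01]{HT}.

\begin{lemma}\label{lem:mean}
For $x\ge1$ we have $\sum_{\Nm\fa\le x}b(\fa)\ll xM_b(x)$.
\end{lemma}
\begin{proof}
We have $1+\log x\le x/\Nm\fa+\sum_{\fp^j\|\fa}\log\Nm\fp^j$. Multiply by
$b(\fa)$ and sum, writing $\fa=\fm\fp^j$ in the second term. Chebyshev's
estimate gives $\sum_{\Nm\fp^j\le v}b(\fp^j)\log\Nm\fp^j\ll v$, so
\[
(1+\log x)\sum_{\Nm\fa\le x}b(\fa)
\ll x\sum_{\Nm\fm\le x}\frac{b(\fm)}{\Nm\fm}
\ll x\exp\Bigl(\sum_{\Nm\fp\le x}\frac{b(\fp)}{\Nm\fp}\Bigr).
\]
The last exponential is $\asymp(1+\log x)M_b(x)$.
\end{proof}

\begin{corollary}\label{cor:mean}
For $T>0$,
\[
\int_{\R_+^d}\frac{W(t)^2}{t^{\one}}\sum_{\Nm\fa\le t^{\one}/T}b(\fa)
\,d^\times t\ll(T^{-3/4}+T^{-5/4})M_b(X).
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:mean} and \eqref{eq:slow} with $x=t^{\one}/T$ and
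$x'=X$, and then \eqref{eq:moments} with $a=\pm\frac14\one$.
\end{proof}

\subsection{The adjoint $L$-function}
The completed function
\[
\Delta^{3s/2}L(s,\ad f)\prod_j\Gamma_\R(s+1)\Gamma_{\mathbb{C}}(s+k_j-1)
\]
is entire of order one and invariant under $s\mapsto1-s$ \cite{GJ}. Its
zeros $\rho$ satisfy $0\le\Re\rho\le1$ and
\begin{equation}\label{eq:zerofree}
|1-\rho|\gg1/\log X.
\end{equation}
This is the standard zero-free region \cite[Theorem A.1]{Hu} together with
the absence of an exceptional zero. The latter is due to Goldfeld,
Hoffstein and Lieman \cite{HL}, and holds for all cusp forms on $\GL_3$
over a number field \cite{HR,Ba}. The following consequence slightly
sharpens \cite[Lemma 2]{HS}; the same argument is used for Maass forms in
\cite[Lemma 3.1]{Ze}.

\begin{lemma}\label{lem:norm}
We have $\|f\|^2\asymp L(1,\ad f)\asymp M_{\lambda^2}(X)$.
\end{lemma}
\begin{proof}
Put $\sigma_0=1+1/\log X$. For $1\le\sigma\le\sigma_0$, Hadamard
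factorization gives
\[
\frac{L'}{L}(\sigma,\ad f)
=\sum_\rho\frac{\sigma-\Re\rho}{|\sigma-\rho|^2}+O(\log X).
\]
At $\sigma=\sigma_0$ the left side is $O(\log X)$ by the Euler product,
hence so is the sum. By \eqref{eq:zerofree} we have
$|\sigma_0-\rho|\ll|\sigma-\rho|$, so each term of the sum is nonnegative
and at most a constant times its value at $\sigma_0$. Thus
$L'/L\ll\log X$ on $[1,\sigma_0]$, and
$L(1,\ad f)\asymp L(\sigma_0,\ad f)$. The Euler product shows that the
latter is $\asymp\exp\sum_{\Nm\fp\le X}(\lambda(\fp)^2-1)/\Nm\fp$. Now use
\eqref{eq:rankin}.
\end{proof}

\subsection{Triple products}
Fix a Maass eigencuspform $\phi$. Ichino's formula \cite{Ic}, which
generalizes Watson's \cite{Wa}, states in our everywhere unramified
situation that
\[
|\nu_f(\phi)|^2=c_\phi
\frac{L(\frac12,\phi)L(\frac12,\phi\times\ad f)}{L(1,\ad f)^2}
\prod_{j=1}^d\int_{G(\R)}|\langle gv_j,v_j\rangle|^2
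\langle gu_j,u_j\rangle\,dg.
\]
Here $c_\phi$ is independent of $f$, and $v_j$ and $u_j$ are the $j$th
real components of $f$ and $\phi$, scaled to be unit vectors. As observed
in \cite{Ne2}, Schur orthogonality bounds the $j$th integral by the
reciprocal of the formal degree of the discrete series, which is
$O(1/k_j)$. Therefore
\begin{equation}\label{eq:triple}
|\nu_f(\phi)|^2\ll\frac{|L(\frac12,\phi\times\ad f)|}{X\,L(1,\ad f)^2}.
\end{equation}

For suitable $\delta_j\in\{0,1\}$ depending on the parity of $\phi$, put
\[
\gamma(s)=\Delta^{3s}\prod_j\prod_{\pm}
\Gamma_\R(s+\delta_j\pm ir_j)\Gamma_{\mathbb{C}}(s+k_j-1\pm ir_j).
\]
By Rankin--Selberg theory for $\GL_2\times\GL_3$ (see \cite{Co}), the
function $\Lambda(s)=\gamma(s)L(s,\phi\times\ad f)$ is entire and bounded
in vertical strips, and
\begin{equation}\label{eq:FE}
\Lambda(s)=\pm\Lambda(1-s).
\end{equation}

\subsection{A spanning set}
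We use the familiar density of cusp forms and incomplete Eisenstein series
in its dual form.

\begin{lemma}\label{lem:span}
A finite signed measure $\sigma$ on $Y$ that annihilates every Maass
eigencuspform and every $E_\Psi$, $\Psi\in C_c^\infty(C)$, is zero.
\end{lemma}
\begin{proof}
Convolve $\sigma$ with a smooth, compactly supported,
bi-$K_\infty$-invariant function on $\PSL_2(\R)^d$. The result is a smooth
function $u$ of uniform moderate growth. Such convolutions preserve the
span of each of the two families, so $u$ is orthogonal to both.
Orthogonality to the $E_\Psi$ means that the constant term of $u$
vanishes. Hence $u$ decays rapidly \cite[\S I.2]{MW} and lies in the
cuspidal part of $L^2(Y)$, which forces $u=0$. Now let the convolving
function run through an approximate identity.
\end{proof}

\section{The key arguments}\label{sec:key}
The following two estimates cover complementary ranges of the quantity $D$
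defined in \eqref{eq:D}. Their proofs do not depend on this section.

\begin{proposition}\label{prop:large}
If $\Phi\in C_c(N(\F)\backslash G(\A)/K)$ has nonzero frequency, then
\[
\nu_f(P_\Phi)\ll(\log X)^{\eps}e^{-D}.
\]
\end{proposition}
\begin{proof}
This is carried out in \S\S\ref{sec:reduction}--\ref{sec:shifted}.
\end{proof}

\begin{proposition}\label{prop:small}
If $\phi$ is a Maass eigencuspform, or $\phi=E_\Psi$ with
$\Psi\in C_c^\infty(C)$ and $\mu(E_\Psi)=0$, then
\[
\nu_f(\phi)\ll(\log X)^{-1/8}e^{21D}.
\]
\end{proposition}
\begin{proof}
This is carried out in \S\ref{sec:weyl}.
\end{proof}

Proposition \ref{prop:large} says nothing about frequency zero. The next
two lemmas make up for this.

\begin{lemma}\label{lem:tight}
We have $\nu_f(Y\setminus Y_T)\ll T^{-3/4}$ for $T\ge1$. Moreover, $\nu_f$
and $\mu/\mu(Y)$ assign the same mass to each component of $Y$.
\end{lemma}
\begin{proof}
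Let $\Psi$ be the indicator function of $\{|y|>T\}$. Then $E_\Psi\ge1$
outside $Y_T$. The first claim follows from \eqref{eq:unfold}, Corollary
\ref{cor:mean} with $b=\lambda^2$, and Lemma \ref{lem:norm}.

Let $\chi$ be a nontrivial quadratic character of $\Cl^+$. The form
$(\chi\circ\det)f$ lies in $\pi\otimes\chi\not\cong\pi$, so it is
orthogonal to $f$. Thus $\nu_f(\chi\circ\det)=0=\mu(\chi\circ\det)$. The
second claim follows by Fourier inversion on $\Cl^+/(\Cl^+)^2$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\nu$ be a finite measure on $Y$ with $\nu(P_\Phi)=0$ for every $\Phi$
of nonzero frequency. Then on each component of $Y$, the measure $\nu$ is
a constant multiple of $\mu$.
\end{lemma}
\begin{proof}
The compact group $N(\F)\backslash N(\A)$ acts on
$N(\F)\backslash G(\A)/K$ from the left. By Fej\'er summation on this
group, every compactly supported continuous $\Phi$ is a uniform limit of
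finite sums of functions having a frequency, all supported in one compact
set. The hypothesis therefore implies that the functional
$\Phi\mapsto\nu(P_\Phi)$ is invariant under $N(\A)$. In other words, the
$G(\F)$-invariant lift $\tilde\nu$ of $\nu$ to $G(\A)/K$ is left
$N(\A)$-invariant.

As $G(\F)$ contains the Weyl element $w$, the measure $\tilde\nu$ is
invariant under both $N(\F_\infty)$ and $wN(\F_\infty)w^{-1}$. These
generate $\PSL_2(\R)^d$, which acts transitively on each component of
$G(\A)/K$. An invariant Radon measure on a homogeneous space is unique up
to a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $X\to\infty$. By Lemma \ref{lem:tight} the measures $\nu_f$ are
tight. So every subsequence has a further subsequence that converges,
against all bounded continuous functions, to a probability measure $\nu$.
It suffices to show that $\nu=\mu/\mu(Y)$. We may assume that one of the
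following two cases holds along the whole subsequence.

Suppose that $D\ge\frac1{200}\log\log X$. Proposition \ref{prop:large}
with $\eps=1/400$ shows that $\nu$ satisfies the hypothesis of Lemma
\ref{lem:rigid}. Thus $\nu$ is a multiple of $\mu$ on each component. By
Lemma \ref{lem:tight}, each multiple is $1/\mu(Y)$.

Suppose that $D<\frac1{200}\log\log X$. The bound in Proposition
\ref{prop:small} is then $O((\log X)^{-1/50})$. So $\nu$ annihilates the
Maass eigencuspforms, and $\nu(E_\Psi)=0$ whenever $\mu(E_\Psi)=0$. By
linearity there is a constant $c$ with $\nu(E_\Psi)=c\mu(E_\Psi)$ for all
$\Psi\in C_c^\infty(C)$. Lemma \ref{lem:span} gives $\nu=c\mu$, and
$c=1/\mu(Y)$ because $\nu(Y)=1$.
\end{proof}

\section{Reduction to shifted sums}\label{sec:reduction}
We deduce Proposition \ref{prop:large} from the following bound, which is
proved in \S\ref{sec:shifted}. Given a fractional ideal $\fz$, a function
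$b$ on integral ideals and $0\ne n\in\fz$, we write $b(n)$ for
$b(n\fz^{-1})$.

\begin{proposition}\label{prop:shifted}
Fix a fractional ideal $\fz$ and $0\ne l\in\fz$. Let $b$ be multiplicative
with $0\le b\le\tau$. Let $\cR=\prod_j[-T_j,T_j]$ with all $T_j\ge2$, and
let $V$ be its volume. Then
\[
\sum_{\substack{n\in\fz\cap\cR\\n\ne0,-l}}b(n)b(n+l)
\ll_{\fz,l,\eps}V(\log V)^{\eps}M_b(V)^2.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $\Phi$ have frequency $l\ne0$. Unfolding and \eqref{eq:fourier} give
\[
\|f\|^2\nu_f(P_\Phi)=\int_{\A^*}\Phi(a(y))
\sum_{n\ne0,-l}\kappa(ny)\kappa((n+l)y)\,\frac{d^\times y}{|y|}.
\]
The support of $\Phi(a(y))$ is covered by finitely many sets
$\Omega\times\fz^{-1}$, with $\Omega$ a compact subset of an orthant of
$\F_\infty^*$. It suffices to treat one of them. Substituting $\alpha y$
for $y$, with $\alpha\in\F^*$, replaces $l$ by $\alpha l$ in the inner
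sum. Since $\F^*$ meets every orthant, we may assume that
$\Omega\subset\R_+^d$.

Only totally positive $n,n+l\in\fz$ now contribute, so we may also assume
that $l\in\fz$. By Cauchy--Schwarz, their contribution is
\begin{equation}\label{eq:afterCS}
\ll\sum_n|\lambda(n)\lambda(n+l)|\sqrt{I(n)I(n+l)},\qquad
I(n)=\frac1{n^{\one}}\int_\Omega W(nt)^2\,d^\times t.
\end{equation}
For fixed $a\in\R_{\ge0}^d$ we have $t^{a-\one}\gg1$ on $\Omega$. Hence
\eqref{eq:moments} gives
\[
I(n)\ll\frac1{n^{\one}}\int_{\R_+^d}W(nt)^2t^{a-\one}\,d^\times t
\ll\frac{k^a}{Xn^a}.
\]
Taking $a=0$, or $a$ equal to $6d$ times a coordinate vector, we find that
\[
\sqrt{I(n)I(n+l)}\ll X^{-1}\bigl(1+\max_j n_j/k_j\bigr)^{-3d}.
\]
Split \eqref{eq:afterCS} according to the least integer $r\ge0$ with
$\max_jn_j/k_j\le2^r$. Apply Proposition \ref{prop:shifted} with
$b=|\lambda|$ and $T_j=2^rk_j$, so that the volume is $V_r=2^{(r+1)d}X$.
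By \eqref{eq:slow}, the sum \eqref{eq:afterCS} is
\[
\ll\sum_{r\ge0}2^{-2dr}(\log V_r)^\eps M_{|\lambda|}(V_r)^2
\ll(\log X)^\eps M_{|\lambda|}(X)^2.
\]
We conclude by Lemma \ref{lem:norm} and the identity
$M_{|\lambda|}(X)^2=e^{-D}M_{\lambda^2}(X)$.
\end{proof}

\section{Bounds for shifted sums in boxes}\label{sec:shifted}
By a box we mean a product of $d$ bounded intervals. Its shape has no
effect on the following count, which is why no condition on the relative
sizes of the $k_j$ is needed.

\begin{lemma}\label{lem:lattice}
Let $\fc$ be a fractional ideal, $u\in\R^d$, and $\cR$ a box of volume
$V>0$. Then
\[
\#\bigl((u+\fc)\cap\cR\bigr)=\frac{V}{\sqrt\Delta\,\Nm\fc}
+O\Bigl(1+\Bigl(\frac{V}{\Nm\fc}\Bigr)^{1-1/d}\Bigr).
\]
If $0\in\cR$, then $\cR$ contains $O(V/\Nm\fc)$ nonzero elements of $\fc$.
The implied constants depend only on $\F$.
\end{lemma}
\begin{proof}
Multiplying $\fc$, $u$ and $\cR$ by an element of $\F^*$ changes neither
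the count nor $V/\Nm\fc$. So we may take $\fc$ from a fixed finite set of
ideal class representatives. Multiplying further by a unit, we may assume
by Dirichlet's theorem that every side of $\cR$ has length
$\asymp V^{1/d}$. The first claim is then the elementary count of points
of a fixed lattice in such a box. It implies the second when
$V\ge\Nm\fc$. When $V<\Nm\fc$ there is nothing to count, since a nonzero
$n\in\fc\cap\cR$ satisfies $\Nm\fc\le|n^{\one}|\le V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shifted}]
We may assume that $V$ is large in terms of $\fz$, $l$ and $\eps$. Put
\[
s=\eps\log\log V,\qquad z=V^{1/s},\qquad Q=V^{1/(4d)}.
\]
Both $n$ and $n+l$ lie in the box $\cR'=(1+\max_j|l_j|)\cR$, whose volume
is $O(V)$.

\emph{Step 1: removing the large primes.} Let $g$ be the multiplicative
function with $g(\fp^j)=b(\fp^j)$ if $\Nm\fp\le z$, and $g(\fp^j)=1$
otherwise. For $0\ne n\in\fz\cap\cR'$ the ideal $n\fz^{-1}$ has norm
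$O(V)$. It therefore has at most $s+1$ prime factors of norm greater than
$z$, counted with multiplicity. Since $b(\fp^j)\le2^j$,
\begin{equation}\label{eq:bg}
b(n)\le2^{s+1}g(n).
\end{equation}
Write $g(\fm)=\sum_{\fa\mid\fm}h(\fa)$. Then $h$ is multiplicative, and
$h(\fp^j)=0$ for $\Nm\fp>z$ and $j\ge1$. For $\Nm\fp\le z$ we have
$h(\fp)=b(\fp)-1\in[-1,1]$ and $|h(\fp^j)|\le j+1$.

\emph{Step 2: removing the large divisors.} We use Rankin's trick. Let
$\eta=40d/(\eps\log z)$. Then $\eta\le1/4$ and $Q^\eta=(\log V)^{10}$. For
$\Nm\fp\le z$ we have $(\Nm\fp)^\eta=1+O(\log\Nm\fp/\log z)$, so Mertens'
estimates give
\begin{equation}\label{eq:all}
\sum_{\fa,\fb}\frac{|h(\fa)h(\fb)|}{(\Nm[\fa,\fb])^{1-\eta}}
\le\prod_{\Nm\fp\le z}\Bigl(1+\frac{3}{(\Nm\fp)^{1-\eta}}
+O\bigl((\Nm\fp)^{-3/2}\bigr)\Bigr)\ll(\log V)^3.
\end{equation}
Consequently
\begin{equation}\label{eq:tail}
\sum_{\Nm[\fa,\fb]>Q}\frac{|h(\fa)h(\fb)|}{\Nm[\fa,\fb]}\ll(\log V)^{-7}.
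\end{equation}
Write $g=g_1+g_2$, where $g_1$ collects the divisors $\fa$ with
$\Nm\fa\le Q$. Expand the squares below, and count the nonzero
$n\in[\fa,\fb]\fz\cap\cR'$ by the second part of Lemma \ref{lem:lattice}.
Then \eqref{eq:all} and \eqref{eq:tail} give
\[
\sum_{0\ne n\in\fz\cap\cR'}\bigl(g(n)^2+g_1(n)^2\bigr)\ll V(\log V)^3,
\qquad
\sum_{0\ne n\in\fz\cap\cR'}g_2(n)^2\ll V(\log V)^{-7}.
\]
By Cauchy--Schwarz, with $n$ running over the range in the proposition,
\begin{equation}\label{eq:trunc}
\sum_ng(n)g(n+l)=\sum_ng_1(n)g_1(n+l)+O\bigl(V(\log V)^{-2}\bigr).
\end{equation}

\emph{Step 3: counting.} The conditions $n\in\fa\fz$ and $n+l\in\fb\fz$
are compatible exactly when $l\in(\fa+\fb)\fz$, and they then define a
coset of $[\fa,\fb]\fz$. Also $\sum_{\Nm\fa\le Q}|h(\fa)|\ll Q^{3/2}$. By
Lemma \ref{lem:lattice}, the sum on the right of \eqref{eq:trunc} equals
\[
\frac{V}{\sqrt\Delta\,\Nm\fz}
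\sum_{\substack{\Nm\fa,\Nm\fb\le Q\\l\in(\fa+\fb)\fz}}
\frac{h(\fa)h(\fb)}{\Nm[\fa,\fb]}+O(Q^3V^{1-1/d}).
\]
The error is $O(V^{1-1/(4d)})$. By \eqref{eq:tail}, dropping the
conditions $\Nm\fa,\Nm\fb\le Q$ costs $O(V(\log V)^{-7})$. The completed
sum is an Euler product over $\Nm\fp\le z$. Its factors are $O(1)$ at the
finitely many primes dividing $l\fz^{-1}$, and elsewhere they equal
\[
1+\frac{2(b(\fp)-1)}{\Nm\fp}+O\bigl((\Nm\fp)^{-2}\bigr).
\]
So the product is $O(M_b(z)^2)$. Since $b\ge0$, we have
$M_b(z)\ll sM_b(V)$ and $(\log V)^{-1}\ll M_b(V)$. Thus \eqref{eq:trunc}
is $O(s^2VM_b(V)^2)$, and \eqref{eq:bg} gives
\[
\sum_nb(n)b(n+l)\ll4^ss^2VM_b(V)^2\ll V(\log V)^{2\eps}M_b(V)^2.
\]
Finally, replace $\eps$ by $\eps/2$.
\end{proof}

\section{Bounds for Weyl periods}\label{sec:weyl}
It remains to prove Proposition \ref{prop:small}. Put
$u_\fp=\lambda(\fp^2)=\lambda(\fp)^2-1$. Since $|\lambda(\fp)|+1\le3$,
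\begin{equation}\label{eq:u}
\sum_{\Nm\fp\le X}\frac{u_\fp^2}{\Nm\fp}\le9D.
\end{equation}

\subsection{Incomplete Eisenstein series}
Suppose that $\mu(E_\Psi)=0$, and put
$\Theta(y)=\sum_\fc\Psi(y\cdot(1\times\fc))$ for $y\in C$. There is a
$T>0$, depending on $\Psi$, such that $\Theta(y)=0$ for $|y|<T$.

We claim that $\Theta$ is bounded. By Mellin inversion, $\Theta(y)$ is a
constant multiple of
\[
\sum_\chi\int_{(2)}\widehat\Psi(\chi|\cdot|^s)L(s,\chi)\chi(y)|y|^s\,ds,
\qquad
\widehat\Psi(\omega)=\int_{\F^*\backslash\A^*}\Psi\,\omega^{-1}\,d^\times y,
\]
where $\chi$ runs over the characters of the compact factor of $C$. In
vertical strips, $\widehat\Psi$ decays rapidly in $(s,\chi)$, while the
Hecke $L$-functions grow at most polynomially. Their only pole is at
$\chi=1$, $s=1$, and it is cancelled because
$\widehat\Psi(|\cdot|)=\mu(E_\Psi)=0$. Moving the contours to $\Re s=0$
proves the claim.

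The Hecke relation in \eqref{eq:hecke} now gives
\[
\sum_\fa\lambda(\fa)^2\Psi(t\times\fa)
=\sum_\fb\lambda(\fb^2)\Theta(t\times\fb)
\ll\sum_{\Nm\fb\le t^{\one}/T}|\lambda(\fb^2)|.
\]
Insert this in \eqref{eq:unfold}. Corollary \ref{cor:mean} with
$b(\fb)=|\lambda(\fb^2)|\le\tau(\fb)^2$, together with Lemma
\ref{lem:norm}, yields
\[
\nu_f(E_\Psi)\ll
\exp\Bigl(\sum_{\Nm\fp\le X}\frac{|u_\fp|-1-u_\fp}{\Nm\fp}\Bigr)
\ll(\log X)^{-1/2}e^{18D}.
\]
In the last step we used \eqref{eq:u} and $2|u|-1\le2u^2-\frac12$.

\subsection{Maass eigencuspforms}\label{sec:cusp}
Let $\phi$ be a Maass eigencuspform. Cauchy's identity for Schur
polynomials gives
\[
L(s,\phi\times\ad f)=\sum_\fa\frac{c(\fa)}{(\Nm\fa)^s},\qquad
c(\fa)=\sum_{\fm^2\fn=\fa}\lambda_{\ad}(\fm,\fn)\lambda_\phi(\fn).
\]
Here $\lambda_{\ad}$ is multiplicative, and $\lambda_{\ad}(\fp^i,\fp^j)$
is the Schur polynomial of the partition $(i+j,i,0)$ evaluated at
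$(\alpha_\fp^2,1,\alpha_\fp^{-2})$. By the Ramanujan bound, its modulus is
at most $(i+1)(j+1)(i+j+2)/2$. The multiplicative function
\[
b(\fa)=\sum_{\fm^2\fn=\fa}|\lambda_{\ad}(\fm,\fn)|^2
\]
therefore satisfies $b\le\tau^7$ and $b(\fp)=u_\fp^2$. By \eqref{eq:RS} we
have $\sum_{\Nm(\fm^2\fn)\le x}|\lambda_\phi(\fn)|^2\ll x$. So
Cauchy--Schwarz, Lemma \ref{lem:mean} and \eqref{eq:slow} with $x'=X^2$
give
\begin{equation}\label{eq:coeff}
\sum_{\Nm\fa\le x}|c(\fa)|\ll xM_b(x)^{1/2}
\ll xM_b(X)^{1/2}\Bigl(\frac{x}{X^2}+\frac{X^2}{x}\Bigr)^{1/8}
\qquad(x\ge1).
\end{equation}

Integrating $\Lambda(\frac12+s)e^{s^2}/s$ and using \eqref{eq:FE}, we
obtain the approximate functional equation
\[
L(\tfrac12,\phi\times\ad f)
=(1\pm1)\sum_\fa\frac{c(\fa)}{(\Nm\fa)^{1/2}}U(\Nm\fa),
\]
where, for any $\sigma>0$,
\[
U(x)=\int_{(\sigma)}\frac{\gamma(\frac12+s)}{\gamma(\frac12)}
x^{-s}e^{s^2}\,\frac{ds}{2\pi is}.
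\]
Use $|\Gamma(v)|\le\Gamma(\Re v)$ in the numerator, and
$|\Gamma(k_j+v)|\asymp_v\Gamma(k_j)k_j^{\Re v}$ for fixed $v$ with
$\Re v>-2$. This shows that the ratio of Gamma factors is
$O_\sigma(X^{2\sigma})$, whence $U(x)\ll_\sigma(X^2/x)^\sigma$. Take
$\sigma=\frac14$ for $x\le X^2$ and $\sigma=1$ otherwise. Summing
\eqref{eq:coeff} over dyadic ranges $\Nm\fa\asymp2^rX^2$ gives
\[
L(\tfrac12,\phi\times\ad f)
\ll XM_b(X)^{1/2}\Bigl(\sum_{r\le0}2^{r/8}+\sum_{r>0}2^{-3r/8}\Bigr)
\ll XM_b(X)^{1/2}.
\]
By \eqref{eq:triple} and Lemma \ref{lem:norm},
\[
|\nu_f(\phi)|^2\ll
\exp\Bigl(\sum_{\Nm\fp\le X}
\frac{\frac12u_\fp^2-\frac12-2u_\fp}{\Nm\fp}\Bigr)
\ll(\log X)^{-1/4}e^{81D/2},
\]
where we used \eqref{eq:u} and $-2u\le\frac14+4u^2$. Taking square roots
completes the proof of Proposition \ref{prop:small}, and with it the proof
of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Ba}
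W.~D. Banks, Twisted symmetric-square $L$-functions and the nonexistence
of Siegel zeros on $\GL(3)$, \emph{Duke Math. J.} 87 (1997), 343--353.

\bibitem{Bl}
D.~Blasius, Hilbert modular forms and the Ramanujan conjecture, in
\emph{Noncommutative Geometry and Number Theory}, Aspects Math. E37,
Vieweg, 2006, 35--56.

\bibitem{Co}
J.~W. Cogdell, Lectures on $L$-functions, converse theorems, and
functoriality for $\GL_n$, in \emph{Lectures on Automorphic
$L$-functions}, Fields Inst. Monogr. 20, Amer. Math. Soc., 2004.

\bibitem{GJ}
S.~Gelbart and H.~Jacquet, A relation between automorphic representations
of $\GL(2)$ and $\GL(3)$, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 11
(1978), 471--542.

\bibitem{HT}
R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Math.
90, Cambridge Univ. Press, 1988.

\bibitem{HL}
J.~Hoffstein and P.~Lockhart, Coefficients of Maass forms and the Siegel
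zero, with an appendix by D.~Goldfeld, J.~Hoffstein and D.~Lieman,
\emph{Ann. of Math. (2)} 140 (1994), 161--181.

\bibitem{HR}
J.~Hoffstein and D.~Ramakrishnan, Siegel zeros and cusp forms,
\emph{Internat. Math. Res. Notices} (1995), no.~6, 279--308.

\bibitem{Ho}
R.~Holowinsky, Sieving for mass equidistribution, \emph{Ann. of Math. (2)}
172 (2010), 1499--1516.

\bibitem{HS}
R.~Holowinsky and K.~Soundararajan, Mass equidistribution for Hecke
eigenforms, \emph{Ann. of Math. (2)} 172 (2010), 1517--1528.

\bibitem{Hu}
P.~Humphries, Standard zero-free regions for Rankin--Selberg $L$-functions
via sieve theory, with an appendix by F.~Brumley, \emph{Math. Z.} 292
(2019), 1105--1122.

\bibitem{Ic}
A.~Ichino, Trilinear forms and the central values of triple product
$L$-functions, \emph{Duke Math. J.} 145 (2008), 281--307.

\bibitem{Iw}
H.~Iwaniec, Notes on the quantum unique ergodicity for holomorphic cusp
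forms, unpublished course notes, 2010.

\bibitem{LMR}
S.~Lester, K.~Matom\"aki and M.~Radziwi{\l}{\l}, Small scale distribution
of zeros and mass of modular forms, \emph{J. Eur. Math. Soc.} 20 (2018),
1595--1627.

\bibitem{LS}
W.~Luo and P.~Sarnak, Mass equidistribution for Hecke eigenforms,
\emph{Comm. Pure Appl. Math.} 56 (2003), 874--891.

\bibitem{Ma}
S.~Marshall, Mass equidistribution for automorphic forms of cohomological
type on $\GL_2$, \emph{J. Amer. Math. Soc.} 24 (2011), 1051--1103;
arXiv:1006.3305.

\bibitem{MW}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral Decomposition and
Eisenstein Series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press,
1995.

\bibitem{Ne}
P.~D. Nelson, Mass equidistribution of Hilbert modular eigenforms,
\emph{Ramanujan J.} 27 (2012), 235--284; arXiv:1011.1291.

\bibitem{Ne2}
P.~D. Nelson, Soft bounds for local triple products and the
subconvexity-QUE implication for $\GL_2$, arXiv:2505.13256 (2025).

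\bibitem{RS}
Z.~Rudnick and P.~Sarnak, The behaviour of eigenstates of arithmetic
hyperbolic manifolds, \emph{Comm. Math. Phys.} 161 (1994), 195--213.

\bibitem{So}
K.~Soundararajan, Weak subconvexity for central values of $L$-functions,
\emph{Ann. of Math. (2)} 172 (2010), 1469--1498.

\bibitem{Wa}
T.~C. Watson, Rankin triple products and quantum chaos, arXiv:0810.0425
(2008).

\bibitem{Ze}
P.~Zenz, Effective quantum unique ergodicity for Hecke--Maass cusp forms,
arXiv:2612.24668 (2026).

\end{thebibliography}
\end{document}
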